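# Mixed volumes and positivity for projective configuration counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A projective configuration count is the degree of a product of forgetful maps on the moduli space of linearly general points in $\mathbb P^{r-1}$. Fink, Nabijou and Silversmith bounded it by the number of weighted transversals of a bipartite graph, and conjectured a criterion for it to be nonzero. We prove three results. The first is an upper bound by a mixed volume of simplices. It is never worse than theirs, can be exponentially better, and is exact under an acyclicity condition. The second is their conjecture, in every dimension and characteristic. The third is that for $r\geqslant3$ the counts depend on the characteristic, so no exact formula holds over all fields. The main tools are Gale duality, Bernstein's theorem, the GM-MDS theorem and von Staudt's constructions.

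## Introduction

### 0.1. Projective configuration counts

Let $X(r,I)$ be the space of linearly general configurations in $\mathbb P^{r-1}$, labelled by a finite set $I$, modulo $\mathrm{PGL}_r$. Fix $r\geqslant2$, $k\geqslant1$ and $n=k+r+1$. A **datum** is a tuple $\mathcal I=(I_1,\dots,I_k)$ of $(r+2)$-element subsets of $[n]$. We call the elements of $[n]$ *markings* and the sets $I_j$ *constraints*. Following [FNS], the **projective configuration count** $d_{r,n}(\mathcal I)$ is the degree of
$$\operatorname{fgt}_{\mathcal I}\colon X(r,[n])\longrightarrow\prod_{j=1}^kX(r,I_j),$$
taken to be zero if this map is not dominant. For $r=2$ these are the cross-ratio degrees of [Sil], which can be computed recursively [GGS, Gol]. No such recursion is known for $r\geqslant3$.

Let $\Gamma(\mathcal I)$ be the bipartite incidence graph of markings and constraints. Let $T_m(\Gamma)$ be the set of **$m$-weighted transversals** of a graph $\Gamma$, meaning weightings of its edges by non-negative integers which sum to $m$ at each vertex. The main theorem of [FNS], extending the case $r=2$ from [Sil], states that in characteristic zero
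$$d_{r,n}(\mathcal I)\leqslant|T_{r-1}(\Gamma(\mathcal I)\setminus S)|\qquad\text{for all }S\subseteq[n]\text{ with }|S|=r+1.\tag{0.1}$$
They also show that deleting a marking common to all constraints, which lowers $r$ by one, preserves the count [FNS, Theorem B]. This dimension reduction can improve (0.1).

### 0.2. Upper bound

Our bound depends on a set $B\subseteq[n]$ of size $r$. Put
$$C=[n]\setminus B,\qquad C_j=I_j\setminus B,\qquad c_{ja}=\begin{cases}1&a\in I_j\\2&a\notin I_j\end{cases}\quad(j\in[k],\ a\in B).$$
Take variables $x_{ia}$ for $i\in C$, $a\in B$, and $t_{ji}$ for $j\in[k]$, $i\in C_j$. Set one row and one column of the matrix $x$ equal to $1$, and do the same to one $t_{ji}$ for each $j$. Exactly $\sum c_{ja}$ variables remain. Let $\Delta_{ja}$ be the Newton polytope of $\sum_{i\in C_j}t_{ji}x_{ia}$, which is a simplex. Define
$$\mu_B(\mathcal I)=\text{the normalised mixed volume of the }\Delta_{ja},\text{ with }\Delta_{ja}\text{ repeated }c_{ja}\text{ times}.$$

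We call $(\mathcal I,B)$ **acyclic** if every cycle of $\Gamma(\mathcal I)\setminus B$ passes through a constraint containing $B$. To **subdivide** an edge $(i,j)$ of $\Gamma(\mathcal I)\setminus B$, introduce a new marking $i'$, replace $i$ by $i'$ in $I_j$, and add the constraint $B\cup\{i,i'\}$.

**Theorem A** (Section 2). *Work in characteristic zero.*

1. *For every $S\supseteq B$ of size $r+1$,*
$$d_{r,n}(\mathcal I)\leqslant\mu_B(\mathcal I)\leqslant|T_{r-1}(\Gamma(\mathcal I)\setminus S)|.$$
2. *If $(\mathcal I,B)$ is acyclic, then $d_{r,n}(\mathcal I)=\mu_B(\mathcal I)$.*
3. *Subdivision preserves $\mu_B$, and every datum has an acyclic iterated subdivision. Hence $\mu_B$ is the smallest upper bound for the count that is preserved by subdivision.*

The new bound, minimised over $B$, is also at least as good as (0.1) combined with dimension reduction (Proposition 2.3). The gain can be exponential. In Example 2.8 we give data with $r=3$, $k=2m+5$ and no common marking, for which some $\mu_B$ is at most $5$, while the right-hand side of (0.1) is at least $3^{m-4}$ for every $S$.

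### 0.3. Positivity

A datum satisfies the **surplus condition** if
$$\Big|\bigcup_{j\in J}I_j\Big|\geqslant|J|+r+1\qquad\text{for all nonempty }J\subseteq[k].$$
Our second theorem proves [FNS, Conjecture 1.8].

**Theorem B** (Section 3). *Over any algebraically closed field, $d_{r,n}(\mathcal I)\neq0$ if and only if $\mathcal I$ satisfies the surplus condition. In that case $\operatorname{fgt}_{\mathcal I}$ is separable.*

The surplus condition holds exactly when every $\Gamma(\mathcal I)\setminus S$ has a perfect matching [FNS, Theorem 1.9]. So the count vanishes only when one of the upper bounds forces it to.

### 0.4. Dependence on the characteristic

Ideally one would replace the bounds by a combinatorial formula for every count. For $r=2$ the counts are intersection numbers on $\overline{\mathcal M}_{0,n}$, and the recursion for them holds in all characteristics [BELL]. Nothing of this kind is possible in higher dimensions. Write $d^{(p)}_{r,n}(\mathcal I)$ for the count in characteristic $p$.

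**Theorem C** (Section 4). *For every prime $p$ and every $r\geqslant3$, there is a datum with*
$$0<d^{(p)}_{r,n}(\mathcal I)<d^{(0)}_{r,n}(\mathcal I).$$

Theorem C does not exclude a formula specific to characteristic zero. We do not obtain such a formula outside the acyclic case.

### 0.5. Earlier work

Mixed volumes were used to bound numbers of realisations of rigid graphs in [ST], and certain intersection numbers on $\overline{\mathcal M}_{0,n}$ are identified with mixed volumes of simplices in [BELL]. The polynomial system used here comes from Gale duality. As in [Sil, BELL, FNS], we estimate intersections using globally generated bundles.

The case $r=2$ of Theorem B is due to Jordán and Kaszanitzky [JK]. Brakensiek, Eur, Larson and Li [BELL] proved it using the GM-MDS theorem, and we take that idea from them. The additional step is that, for points on a rational normal curve, the differential of $\operatorname{fgt}_{\mathcal I}$ splits into $r-1$ equal blocks. This reflects the classical balanced splitting of the tangent bundle of $\mathbb P^{r-1}$ along that curve.

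Theorem C uses the known fact that finite projective planes do not lift modulo $p^2$; compare [AZ].

### 0.6. Sample calculations

The table compares the bounds on the four data with $r=3$ in [FNS, Section 0.7]. The second and third columns are taken from there, where the counts were found stochastically. The last column is proved in Section 2.5.

| $\mathcal I$ | Count | Best bound (0.1) | Best $\mu_B$ |
|---|---|---|---|
| $12345,\ 23456$ | 1 | 1 | $\leqslant1$ |
| $12347,\ 34567,\ 12567$ | 2 | 3 | $\leqslant2$ |
| $12345,\ 34567,\ 56781,\ 78123$ | 3 | 3 | $\leqslant3$ |
| $12345,\ 12367,\ 14578,\ 14689,\ 34569$ | 4 | 6 | $\leqslant4$ |

### Notation

The ground field $\Bbbk$ is algebraically closed. It has characteristic zero in Sections 1.3 and 2, except where stated.

## 1. Setup

### 1.1. Gale duality

We recall the case of Gale duality that we need; see [EP]. Let $|I|=r+2$. A **Gale tuple** on $I$ is a tuple $w=(w_i)_{i\in I}$ of pairwise independent vectors in $\Bbbk^2$. The rows of the matrix $w$ span a plane $W\subseteq\Bbbk^I$ with nonzero Plücker coordinates. So $W$ is the space of linear relations of a linearly general tuple of vectors in $\Bbbk^r$, unique up to $\mathrm{GL}_r$. Write $G(w)\in X(r,I)$ for the resulting configuration.

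The morphism $G$ is surjective, and is invariant under $\mathrm{GL}_2$ and under rescaling the $w_i$. A linearly general tuple of vectors represents $G(w)$ if and only if its space of relations is $tW$ for some $t\in\mathbb G_m^I$. This $t$ is unique up to a scalar, because a linear map of the plane with three pairwise independent eigenvectors is scalar.

### 1.2. Equations for a fibre

Fix $B$. Let $\mathbb T$ be the quotient of the torus with coordinates $x_{ia},t_{ji}$ by the rescalings
$$x_{ia}\mapsto\rho_i^{-1}\sigma_a\,x_{ia},\qquad t_{ji}\mapsto\tau_j\rho_i\,t_{ji}.\tag{1.1}$$
The normalisation in Section 0.2 picks one point in each orbit. Since $|C_j|=2+|B\setminus I_j|$, we have $\sum_ac_{ja}=r+|C_j|-2$. Therefore
$$N:=\dim\mathbb T=(r-1)k+\sum_j(|C_j|-1)=\sum_{j,a}c_{ja}.$$
Let $v_a$, for $a\in B$, be the standard basis of $\Bbbk^B$, and put $v_i=(x_{ia})_{a\in B}$ for $i\in C$. Let $\mathbb T^\circ\subseteq\mathbb T$ be the open set where these $n$ vectors are linearly general.

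**Lemma 1.1.** *Choose a Gale tuple $w_j$ on each $I_j$. The fibre of $\operatorname{fgt}_{\mathcal I}$ over $(G(w_j))_j$ is in bijection with the set of solutions in $\mathbb T^\circ$ of*
$$\sum_{i\in C_j}t_{ji}x_{ia}\,w_{ji}\in\begin{cases}\Bbbk\,w_{ja}&a\in I_j\\ \{0\}&a\notin I_j\end{cases}\qquad(j\in[k],\ a\in B).\tag{1.2}$$

*Proof.* A configuration determines $x$ up to the rescalings $\rho,\sigma$. It restricts to $G(w_j)$ if and only if
$$\sum_{i\in I_j}t_{ji}\,w_{ji}\otimes v_i=0$$
for some $t_j\in\mathbb G_m^{I_j}$, which is then unique up to $\tau_j$. Taking the coefficient of $v_a$ gives (1.2).

Conversely, a solution of (1.2) in $\mathbb T^\circ$ determines scalars $t_{ja}$, for $a\in I_j\cap B$, for which this identity holds. The two rows of $(t_{ji}w_{ji})_{i\in I_j}$ are independent because $|C_j|\geqslant2$. They therefore span the relations among the $v_i$ with $i\in I_j$. By linear generality no column vanishes, so $t_{ja}\ne0$. ∎

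The condition indexed by $(j,a)$ consists of $c_{ja}$ linear equations in the monomials $t_{ji}x_{ia}$, $i\in C_j$. We call these the equations of **type** $(j,a)$. Replacing their coefficients by independent general scalars gives the **general system** of $(\mathcal I,B)$.

### 1.3. Intersection theory

We use three standard results.

**Bernstein's theorem** [Ber], [Ful93, §§5.4–5.5]. A system of $N$ Laurent polynomials in $N$ variables has at most as many isolated zeros in the torus as the normalised mixed volume of its Newton polytopes. For general coefficients it has exactly this many zeros. The mixed volume is the intersection number of the associated line bundles on a toric compactification.

In particular, the general system has exactly $\mu_B(\mathcal I)$ solutions in $\mathbb T$, so $\mu_B$ does not depend on the normalisation.

**Refined Bézout** [Ful98, §§12.1–12.2]. Take sections of $N$ globally generated line bundles on a smooth projective $N$-fold. Each connected component of their common zero locus contributes non-negatively to the intersection number. An isolated point contributes at least $1$. If the bundles are very ample, then every component contributes at least $1$.

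**Kleiman's theorem** [Kle]. Let a smooth variety map to a homogeneous space of a connected algebraic group. The preimage of a general translate of a smooth subvariety is either empty or smooth of the expected dimension.

## 2. Upper bound

### 2.1. Proof outline

In Section 2.2 we prove Theorem A(1) and two further estimates for $\mu_B$. In Section 2.3 we prove Theorem A(2), by showing that in the acyclic case the constraints containing $B$ put (1.2) in general position. Section 2.4 proves Theorem A(3), and Section 2.5 contains examples.

### 2.2. The inequalities

*Proof of Theorem A(1).* For general Gale tuples, the fibre in Lemma 1.1 consists of $d_{r,n}(\mathcal I)$ points. Since $\mathbb T^\circ$ is open, they give isolated solutions of (1.2) in $\mathbb T$. Bernstein's theorem gives the first inequality.

For the second, write $S=B\cup\{i_0\}$ and normalise $v_{i_0}=(1,\dots,1)$. Let $Y=(\mathbb P^{r-1})^{C\setminus\{i_0\}}$, with hyperplane classes $\xi_i$ and tautological line bundles $\mathcal L_i=\mathcal O(-\xi_i)$. Let $\mathcal L_{i_0}$ be the trivial bundle spanned by $v_{i_0}$.

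Let $Z_j\to Y$ be the bundle of lines in $\bigoplus_{i\in C_j}\mathcal L_i$, and put $h_j=c_1(\mathcal O_{Z_j}(1))$. The points $[(t_{ji}v_i)_{i\in C_j}]$ identify $\mathbb T$ with an open subset of the fibre product $Z$ of the $Z_j$ over $Y$. The monomials $t_{ji}x_{ia}$, for $i\in C_j$ and $a\in B$, are sections of $\mathcal O_{Z_j}(1)$ which generate it. Refined Bézout, applied to the general system, gives
$$\mu_B(\mathcal I)\leqslant\int_Z\prod_jh_j^{(|C_j|-1)+(r-1)}=\int_Y\prod_j\Big[\prod_{i\in I_j\setminus S}(1-\xi_i)^{-1}\Big]_{r-1},$$
where the brackets denote the part of degree $r-1$.

A term of the last product is a choice of weights $m_{ij}\geqslant0$ on the edges of $\Gamma(\mathcal I)\setminus S$ which sum to $r-1$ at each constraint. It integrates to $1$ if they also sum to $r-1$ at each marking, and to $0$ otherwise. ∎

A different compactification gives a second explicit bound.

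**Definition 2.1.** Let $R\subseteq[n]$ have size $r-1$. Consider the matrices $\varepsilon\in\{-1,0,1\}^{[k]\times R}$ whose rows and columns sum to zero, and in which $\varepsilon_{ja}=1$ occurs only where $a\notin I_j$. Put
$$\beta_R(\mathcal I)=\sum_\varepsilon2^{\#\{(j,a)\,:\,a\notin I_j,\ \varepsilon_{ja}=0\}}.$$
Constraints containing $R$ have zero rows, so they do not affect $\beta_R$.

**Proposition 2.2.** *If $R\subseteq B$, then $\mu_B(\mathcal I)\leqslant\beta_R(\mathcal I)$.*

*Proof.* Write $B=R\cup\{b\}$ and normalise $x_{ib}=1$ for all $i$. Then $\mathbb T$ is the dense torus of $\prod_{a\in R}\mathbb P(\Bbbk^C)\times\prod_j\mathbb P(\Bbbk^{C_j})$. Let $\eta_a$ and $h_j$ be the hyperplane classes. Equations of type $(j,b)$ have class $h_j$, and those of type $(j,a)$ with $a\in R$ have class $h_j+\eta_a$.

We have $|C_j|-1-c_{jb}=|R\setminus I_j|$. By refined Bézout, $\mu_B$ is therefore at most the coefficient of
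$$\prod_jh_j^{|R\setminus I_j|}\prod_{a\in R}\eta_a^k\qquad\text{in}\qquad\prod_j\prod_{a\in R}(h_j+\eta_a)^{c_{ja}}.$$
Writing $1+\varepsilon_{ja}$ for the power of $\eta_a$ taken from the factor $(j,a)$ identifies this coefficient with $\beta_R$. ∎

**Proposition 2.3.** *Let $\mathcal I'$ be obtained by adding the marking $n+1$ to every constraint, and let $B'=B\cup\{n+1\}$. Then $\mu_{B'}(\mathcal I')\leqslant\mu_B(\mathcal I)$. Moreover, in any characteristic, if both forgetful maps are dominant and separable, then $d_{r+1,n+1}(\mathcal I')\leqslant d_{r,n}(\mathcal I)$.*

*Proof.* The general system of $\mathcal I'$ consists of that of $\mathcal I$, together with $k$ equations which are linear in $(x_{i,n+1})_i\in\mathbb P(\Bbbk^C)$. The solutions lying over a given solution for $\mathcal I$ form an open subset of a linear space. There are finitely many of them, so there is at most one.

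For the second claim, apply the same argument to the solutions of (1.2) in $\mathbb T^\circ$, with general Gale tuples. Here we use that projection from a marking preserves linear generality, and that a separable degree is the cardinality of a general fibre. ∎

### 2.3. Equality in the acyclic case

Let $\mathbf P=\prod_{j,a}\mathbb P(\Bbbk^{C_j})$, with dense torus $\mathbb G$. The monomials $t_{ji}x_{ia}$ define a homomorphism $\iota\colon\mathbb T\to\mathbb G$. The equations (1.2) say that $\iota(s)\in L(w)$, where $L(w)=\prod L_{ja}$ and $L_{ja}$ is a linear subspace of codimension $c_{ja}$.

**Lemma 2.4.** *Fix any Gale tuples $w$. For general $g\in\mathbb G$, the set $\iota^{-1}(gL(w))$ has exactly $\mu_B(\mathcal I)$ points.*

*Proof.* The $w_{ji}$ are pairwise independent, so all maximal minors of the matrix defining $L_{ja}$ are nonzero. Hence the intersection of $L(w)$ with any $\mathbb G$-orbit in $\mathbf P$ is either empty or smooth of codimension $N$ in that orbit.

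Choose a smooth projective toric compactification $\overline{\mathbb T}$ on which $\iota$ extends to a morphism to $\mathbf P$. Each $\mathbb T$-orbit maps into a $\mathbb G$-orbit. Boundary orbits have dimension less than $N$. By Kleiman's theorem, the preimage of a general translate of $L(w)$ therefore misses the boundary and is finite and reduced. Its cardinality is the intersection number of the pulled-back hyperplane classes. These correspond to the polytopes $\Delta_{ja}$, so the number is $\mu_B(\mathcal I)$. ∎

*Proof of Theorem A(2).* Let $J_0=\{j:B\subseteq I_j\}$ and $J_1=[k]\setminus J_0$. Accordingly write $\mathbb G=\mathbb G_0\times\mathbb G_1$, $\iota=(\iota_0,\iota_1)$ and $L=L_0\times L_1$.

By hypothesis, the incidence graph of $C$ and $J_1$ is a forest. It follows that $\iota_1$ has a homomorphic section $e\colon\mathbb G_1\to\mathbb T$. To construct it, put $t_{ji}=1$, put $x_{ia}=1$ at one chosen marking in each tree, and propagate the prescribed ratios $x_{ia}/x_{i'a}$ along the tree. Thus $\mathbb T\cong\ker\iota_1\times\mathbb G_1$, and $\ker\iota_1$ is connected.

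For $j\in J_0$ we have $C_j=\{i,i'\}$, and we may normalise
$$w_{ji}=(1,0),\qquad w_{ji'}=(0,1),\qquad w_{ja}=(1,y_{ja})\quad(a\in B).$$
Then $L_{ja}$ is the point $(1:y_{ja})$. So for general $w$, the factor $L_0$ is a general point $y\in\mathbb G_0$.

Let $\mathcal W$ be the variety of Gale tuples $w^1=(w_j)_{j\in J_1}$, and consider
$$\mathcal Y=\{(w^1,s)\in\mathcal W\times\mathbb T:\iota_1(s)\in L_1(w^1)\},\qquad\varphi\colon\mathcal Y\to\mathcal W\times\mathbb G_0,\quad(w^1,s)\mapsto(w^1,\iota_0(s)).$$
The fibres of $\varphi$ are the solution sets of (1.2) in $\mathbb T$. The variety $\mathcal Y$ is the product of $\ker\iota_1$ with an open subset of a tower of projective bundles over $\mathcal W$. It is therefore irreducible, of dimension $\dim\mathcal W+r|J_0|=\dim(\mathcal W\times\mathbb G_0)$.

Every $g=(g_0,g_1)\in\mathbb G$ can be written as $\iota(e(g_1))\cdot(y,1)$ with $y\in\mathbb G_0$. Translation by an element of $\iota(\mathbb T)$ does not change the number of solutions. So Lemma 2.4 shows that, for each $w^1$ and general $y$, the fibre $\varphi^{-1}(w^1,y)$ has $\mu_B(\mathcal I)$ points. Hence so does the general fibre of $\varphi$.

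The open subset of $\mathcal Y$ where $s\in\mathbb T^\circ$ is nonempty, as we see by applying Lemma 1.1 to any configuration. Its complement has smaller dimension, so it misses the general fibre. Lemma 1.1 now gives $d_{r,n}(\mathcal I)=\mu_B(\mathcal I)$. ∎

### 2.4. Subdivision

*Proof of Theorem A(3).* Subdivide $(i,j)$, creating the marking $i'$ and the constraint $I_{j'}=B\cup\{i,i'\}$. Use $\rho_{i'}$ and $\tau_{j'}$ to normalise $t_{j'i}=t_{j'i'}=1$. The remaining rescalings are those of the original datum, with $\rho_{i'}=\rho_i$.

In the general system, the equation of type $(j',a)$ now says $x_{i'a}=\lambda_ax_{ia}$ for a nonzero constant $\lambda_a$. Substituting this into the other equations gives the general system of the original datum. So $\mu_B$ is unchanged.

Now subdivide each edge $(i,j)$ with $j\in J_1$ once. Afterwards no marking outside $B$ lies in two constraints indexed by $J_1$, so the result is acyclic. By Theorem A(2) its count is $\mu_B(\mathcal I)$. Any upper bound preserved by subdivision is therefore at least $\mu_B(\mathcal I)$. ∎

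### 2.5. Examples

**Example 2.5.** Let $C=A\sqcup A'$, with $|A|=\alpha+1$, $|A'|=r-\alpha+1$ and $0<\alpha<r$. Take $I_1=C$. For the other constraints take the sets $B\cup e$, where $e$ runs over the edges of a spanning tree on $A$ and of a spanning tree on $A'$. This datum is acyclic. We claim that
$$d_{r,2r+2}(\mathcal I)=\binom r\alpha.$$
Normalise the $t$-variables of the tree constraints to $1$. Their equations then determine the $a$th column of $x$ on $A$ and on $A'$, up to scalars $u_a$ and $u_a'$. The equations of type $(1,a)$ read
$$u_af_a(t_1|_A)+u'_af'_a(t_1|_{A'})=0,$$
where $f_a,f_a'$ are general linear maps to $\Bbbk^2$. Eliminating $u_a:u_a'$ leaves $r$ equations $\det(f_a,f_a')=0$ of bidegree $(1,1)$ on $\mathbb P^\alpha\times\mathbb P^{r-\alpha}$. By Kleiman's theorem they have $\binom r\alpha$ solutions, which avoid the coordinate hyperplanes and the zeros of the $f_a$ and $f'_a$.

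**Example 2.6.** The first and third rows of the table in Section 0.6 follow from Theorem A(1). For the second row take $R=\{1,7\}$. Only $\varepsilon=0$ contributes, and $\beta_R=2$.

**Example 2.7.** For the fourth row take $B=\{1,3,4\}$, so that
$$(C_1,\dots,C_5)=(25,\ 267,\ 578,\ 689,\ 569).$$
Normalise $x_{i3}=1$ in the general system. The equations with $a=3$ fix $t_1,t_3,t_4$, and confine $t_2,t_5$ to general lines $\ell_2,\ell_5\subseteq\mathbb P^2$.

For $a=1$, the two equations of type $(5,1)$ give
$$(x_{51}:x_{61}:x_{91})=(t_{56}t_{59}:t_{55}t_{59}:t_{55}t_{56})$$
up to nonzero constants. Constraint $1$ makes $x_{21}$ a constant multiple of $x_{51}$. Constraints $4$ and $3$ then determine $x_{81}$ and $x_{71}$ linearly. The remaining equation, of type $(2,1)$, has bidegree $(1,2)$ on $\ell_2\times\ell_5$.

For $a=4$ we get in the same way
$$(x_{24}:x_{64}:x_{74})=(t_{26}t_{27}:t_{22}t_{27}:t_{22}t_{26})$$
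up to constants, with $x_{54}$ a multiple of $x_{24}$. The remaining equation, of type $(5,4)$, has bidegree $(2,1)$.

The intersection number is $5$. At the point $t_{27}=t_{59}=0$, which does not come from $\mathbb T$, the expressions for $x_{2a},x_{5a},x_{6a}$ vanish for $a=1,4$. So both equations hold there. Refined Bézout gives $\mu_B\leqslant4$.

**Example 2.8.** Start with the datum of Example 2.7. For $l=1,\dots,m$, add markings $e_l,f_l$ and the constraints
$$\{1,2,4,e_l,f_l\},\qquad\{1,3,4,e_l,f_l\}.$$
No marking lies in every constraint. For $R=\{1,4\}$, the only non-incidences are $1\notin I_5$ and $4\notin I_2$. The zero matrix contributes $4$ to $\beta_R$, and one other matrix contributes $1$. So $\mu_B\leqslant5$ for every $B\supseteq R$.

We check the surplus condition. Any two of the five original constraints cover at least seven markings, and any four cover all nine. Each new pair brings two markings and at most two constraints, which settles every collection containing an original constraint. A collection of new constraints either covers $1,2,3,4$, or covers three original markings and two new markings per constraint. The condition holds in both cases.

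So every $\Gamma(\mathcal I)\setminus S$ has a perfect matching [FNS, Theorem 1.9]. At least $m-4$ of the pairs $\{e_l,f_l\}$ avoid $S$, and each of these is matched to its own two constraints. Double the matching, and reweight each of the corresponding $4$-cycles in any of three ways. This gives
$$|T_2(\Gamma(\mathcal I)\setminus S)|\geqslant3^{m-4}\qquad\text{for every }S.$$

## 3. Positivity

In this section the characteristic is arbitrary. We use the following result, conjectured in [DSY].

**Theorem 3.1** (GM-MDS theorem [Lov, YH]). *Let $Z_1,\dots,Z_k\subseteq[n]$ have size $k-1$. Suppose that $|\bigcap_{j\in J}Z_j|\leqslant k-|J|$ for every nonempty $J\subseteq[k]$. Then, for any field $F$ and indeterminates $z_1,\dots,z_n$, the $k$ polynomials $\prod_{i\in Z_j}(z-z_i)$ are linearly independent over $F(z_1,\dots,z_n)$.*

### 3.1. Points on a rational normal curve

Put $\gamma(z)=(1,z,\dots,z^{r-1})$. For distinct $z_1,\dots,z_n\in\Bbbk$, the points $[\gamma(z_i)]$ are linearly general. For $I\subseteq[n]$ with $|I|\geqslant r+1$, let $V_I$ be the quotient of $\Bbbk^I$ by the evaluations at $(z_i)_{i\in I}$ of the polynomials of degree at most $r$.

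**Lemma 3.2.** *The tangent space to $X(r,I)$ at $([\gamma(z_i)])_{i\in I}$ is isomorphic to $V_I^{\oplus(r-1)}$. Under these isomorphisms, forgetful maps act by restriction in each summand.*

*Proof.* Fixing $r+1$ of the points identifies the space of linearly general tuples with $\mathrm{PGL}_r\times X(r,I)$. So the tangent space is the cokernel of
$$\mathfrak{gl}_r/\Bbbk\longrightarrow\bigoplus_{i\in I}\Bbbk^r/\Bbbk\gamma(z_i),\qquad A\mapsto(A\gamma(z_i))_i.$$
Identify $\Bbbk^r/\Bbbk\gamma(z)$ with $\Bbbk^{r-1}$ by
$$(u_0,\dots,u_{r-1})\mapsto(u_l-zu_{l-1})_{l=1}^{r-1}.$$
Write $A\gamma(z)=(f_0(z),\dots,f_{r-1}(z))$, where $\deg f_l\leqslant r-1$. The map above becomes evaluation at the $z_i$ of
$$\Phi(A)=(f_l-zf_{l-1})_{l=1}^{r-1}\in\big(\Bbbk[z]_{\leqslant r}\big)^{r-1}.$$
If $\Phi(A)=0$, then $f_l=z^lf_0$ for all $l$. Taking $l=r-1$ shows that $f_0$ is constant, so $A$ is scalar. Thus $\Phi$ is injective on $\mathfrak{gl}_r/\Bbbk$. Since $r^2-1=(r+1)(r-1)$, it is bijective, and the lemma follows. ∎

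### 3.2. Proof of Theorem B

Suppose the surplus condition fails for $J$. The projection of $\operatorname{fgt}_{\mathcal I}$ to $\prod_{j\in J}X(r,I_j)$ factors through $X(r,\bigcup_{j\in J}I_j)$, which has smaller dimension. So the count is zero. This direction is [FNS, Proposition 1.6].

Now suppose the surplus condition holds. The sets $Z_j=[n]\setminus I_j$ have size $k-1$ and satisfy the hypothesis of Theorem 3.1. As $\Bbbk$ is infinite, we can choose distinct $z_i\in\Bbbk$ for which the polynomials $Q_j=\prod_{i\notin I_j}(z-z_i)$ are linearly independent.

By Lemma 3.2, the differential of $\operatorname{fgt}_{\mathcal I}$ at $([\gamma(z_i)])_i$ is the direct sum of $r-1$ copies of the restriction map
$$D\colon V_{[n]}\longrightarrow\bigoplus_{j=1}^kV_{I_j}.$$
Both sides have dimension $k$. Put $P=\prod_{i=1}^n(z-z_i)$, and define functionals on $\Bbbk^n$ by
$$\lambda_j(u)=\sum_{i=1}^n\frac{Q_j(z_i)}{P'(z_i)}\,u_i.$$
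The functional $\lambda_j$ involves only the coordinates in $I_j$. If $\deg f\leqslant r$, then $\deg(Q_jf)\leqslant n-2$, so Lagrange interpolation gives $\lambda_j((f(z_i))_i)=0$. Thus $\lambda_j$ is pulled back from $V_{I_j}$.

The $\lambda_j$ are linearly independent, because the $Q_j$ are independent and have degree less than $n$. Hence $D$ is an isomorphism. So $\operatorname{fgt}_{\mathcal I}$ is étale at this configuration, and is therefore dominant and separable. ∎

## 4. Dependence on the characteristic

It suffices to prove Theorem C for $r=3$. Indeed, adding a common marking preserves the surplus condition, and preserves the count in characteristic zero [FNS, Theorem B]. By our Theorem B and Proposition 2.3, it keeps the count in characteristic $p$ positive and does not increase it.

For $r=3$ we construct a datum for which some solution in characteristic zero reduces modulo $p$ to a degenerate configuration, supported on a finite projective plane. That solution is lost in characteristic $p$.

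### 4.1. Configurations near a finite plane

*Step 1: Two valuations.* Let $q\geqslant8$ be a power of $p$. Put $\kappa=\overline{\mathbb F}_p$, and let $\mathcal O$ be its ring of Witt vectors, with fraction field $K$. Let $\Pi=\mathbb P^2(\mathbb F_q)$. From now on, a *line* means a line of $\Pi$.

Choose an affine chart $\kappa^2\subseteq\mathbb P^2(\kappa)$ containing $\Pi$, and lift each $o\in\Pi$ to a point $\tilde o\in\mathcal O^2$. Fix a frame of four points of $\Pi$, no three of them collinear.

The set of markings $M$ will contain $M_0=\Pi\times\{1,2,3\}$, and will carry a map $\pi\colon M\to\Pi$ extending the projection. The *frame markings* are the $(o,1)$ with $o$ in the frame. Write the position of the marking $i$ as
$$P_i=\widetilde{\pi(i)}+p\,u_i,$$
where $u_i=0$ for a frame marking, and $u_i$ is a pair of indeterminates otherwise. The function field of $X(3,M)$ over $K$ is then $K(u)$.

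The Gauss valuation in a set of variables sends a polynomial over $K$ to the least $p$-adic valuation of its coefficients. We use two such valuations on $K(u)$:

- $\nu_0$ is the Gauss valuation in the coordinates of the non-frame $P_i$. Its residue field is the function field of $X(3,M)$ over $\kappa$.
- $\nu_1$ is the Gauss valuation in the coordinates of the non-frame $u_i$. Its residue field is $\kappa(u)$.

They are distinct, since a coordinate of $u_i$ has values $-1$ and $0$ respectively.

*Step 2: Aligned sets.* Call a set $I$ of three, four or five markings **aligned** if $\pi(I)$ lies on a line and $|\pi(I)|\geqslant|I|-1$. Any subset of an aligned set with at least three elements is aligned.

Let $I$ be aligned over the line $\ell$. Make an affine change of coordinates over $\mathcal O$, of determinant one, so that $\ell$ is the reduction of the first axis. Then $P_i=(\tilde s_i,\,p\tilde\eta_i)$ for $i\in I$. The $\nu_1$-residue $s_i$ of $\tilde s_i$ lies in $\kappa$. The residue of $\tilde\eta_i$ has the form
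$$\eta_i=\text{constant}+\lambda_\ell(u_i),$$
where $\lambda_\ell$ is a nonzero linear form vanishing on the direction of $\ell$.

The set $I$ contains at most two frame markings, and these have distinct $s_i$. So the non-frame coordinate vectors span $\kappa^I/\langle1,s\rangle$, and $\eta$ is a generic vector of this quotient.

For a triple $T\subseteq I$, let $[T]$ be the determinant of the vectors $(1,P_i)$, $i\in T$. Then $[T]/p$ has residue
$$\delta_T=\det(1,s_i,\eta_i)_{i\in T},$$
which is a nonzero affine-linear function of $u$. Triples are ordered arbitrarily, as signs will not matter.

**Lemma 4.1.** *Let $I=\{1,\dots,5\}$ be aligned. The affine coordinates*
$$y=\frac{[235][124]}{[234][125]},\qquad y'=\frac{[135][124]}{[134][125]}$$
*on $X(3,I)$ are $\nu_1$-units. Every ratio $\delta_T/\delta_{T'}$ with $T,T'\subseteq I$ is algebraic over the field generated over $\kappa$ by their residues.*

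*Proof.* Every bracket has $\nu_1$-value $1$. So $y,y'$ are units, and their residues are the coordinates of the configuration $(s_i,\eta_i)_{i\in I}$. This configuration is the image of the generic point $[\eta]$ under a rational map of surfaces
$$\psi\colon\mathbb P\big(\kappa^I/\langle1,s\rangle\big)\dashrightarrow X(3,I).$$
The ratios $\delta_T/\delta_{T'}$ are rational functions on the source. It therefore suffices to show that $\psi$ is dominant.

Take a Gale tuple $w_i=(1,z_i)$ with general $z_i$, and let $V=W^\perp\subseteq\kappa^I$. Let $t\in\kappa^I$ be the vector of signed maximal minors of the matrix with rows $1,s,z,zs$, where products are taken coordinatewise. In the minor on columns $a,b,c,d$, the coefficient of $z_az_b$ is $\pm(s_a-s_b)(s_c-s_d)$. At most one pair of the $s_i$ coincides, so some such coefficient is nonzero. Hence every $t_i$ is nonzero.

By construction $t$ and $ts$ lie in $V$. So $t^{-1}V=\langle1,s,\eta'\rangle$ for some $\eta'\in\kappa^I$, and $G(w)=\psi([\eta'])$. ∎

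### 4.2. Recovering the coordinates

*Step 3: Rigidity and non-liftability.*

**Lemma 4.2.** *The $\delta_T$, for aligned triples $T\subseteq M_0$, span the space of all affine-linear functions of $(u_i)_{i\in M_0}$.*

*Proof.* Let $A$ be $\mathcal O/p^2$ or $\kappa[\epsilon]/(\epsilon^2)$. Consider a lift of the points of $\Pi$ to $\mathbb P^2(A)$ under which collinear triples have determinant zero. The points of each line then lie on a unique $A$-line. We apply von Staudt's argument, in coordinates for which both the frame and its lift are standard.

Vertical lines lift to vertical lines, and horizontal lines to horizontal lines. The diagonal lifts to the diagonal. So the affine point $(a,b)$ lifts to $(\sigma(a),\sigma(b))$ for a function $\sigma\colon\mathbb F_q\to A$ with $\sigma(0)=0$ and $\sigma(1)=1$.

The line through $(1:1:0)$ and $(0,b)$ gives $\sigma(a+b)=\sigma(a)+\sigma(b)$. The line through $(0,0)$ and $(1,b)$ gives $\sigma(ab)=\sigma(a)\sigma(b)$. Thus $\sigma$ is a ring homomorphism lifting $\mathbb F_q\subseteq\kappa$. It also determines the lifts of the points at infinity.

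For $A=\mathcal O/p^2$ there is no such homomorphism, since $p\ne0$ in $A$. A common zero of the $\delta_T$ would give a lift, using the markings $(o,1)$. So the $\delta_T$ have no common zero, and their span contains $1$.

For $A=\kappa[\epsilon]/(\epsilon^2)$, the identity $\sigma(a)=\sigma(a)^q$ forces $\sigma(a)=a$. A common zero of the linear parts of the $\delta_T$ gives a lift $o+\epsilon u_{(o,1)}$ fixing the frame. Hence $u_{(o,1)}=0$ for all $o$. For $e=2,3$ and $o'\ne o$ we also have
$$\delta_{\{(o,1),(o,e),(o',1)\}}=\pm\det\big(u_{(o,e)}-u_{(o,1)},\ o'-o\big).\tag{4.1}$$
Varying $o'$ gives $u_{(o,e)}=0$. So the linear parts span all linear forms. ∎

*Step 4: Ratios within aligned quadruples.* Let $F$ be the field generated over $\kappa$ by the ratios $\delta_T/\delta_{T'}$, where $T$ and $T'$ lie in a common aligned four-element subset of $M_0$.

**Lemma 4.3.** *We have $F=\kappa(u_i:i\in M_0)$.*

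*Proof.* By Lemma 4.2, it suffices to show that $\delta_T/\delta_{T'}\in F$ for all aligned triples $T,T'\subseteq M_0$.

First suppose that $T$ and $T'$ lie over the same line. This line has at least nine points. Choose a triple $T''$ over three distinct points of it, outside $\pi(T\cup T')$. Exchange the markings of $T$ for those of $T''$ one at a time. Each exchange takes place inside an aligned quadruple, so $\delta_T/\delta_{T''}\in F$. The same holds for $T'$.

It remains to compare one triple over each of two distinct lines. Let the lines meet at $o$. Scale their linear forms $\lambda_1,\lambda_2$ so that $\lambda_3=\lambda_1+\lambda_2$ belongs to a third line through $o$. Put
$$v=u_{(o,2)}-u_{(o,1)},\qquad v'=u_{(o,3)}-u_{(o,1)}.$$
The four coordinates of $v$ and $v'$ are algebraically independent. By (4.1), both $\lambda_e(v)$ and $\lambda_e(v')$ are nonzero constant multiples of functions $\delta_T$ over the $e$th line. So $\alpha_e=\lambda_e(v)/\lambda_e(v')$ lies in $F$ for $e=1,2,3$. Finally,
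$$\frac{\lambda_1(v')}{\lambda_2(v')}=\frac{\alpha_2-\alpha_3}{\alpha_3-\alpha_1}\in F.\qquad∎$$

### 4.3. Proof of Theorem C

*Step 5: The datum.* Put $N_0=|M_0|-4$. By Lemma 4.3, some $2N_0$ of the generators of $F$ form a transcendence basis of $\kappa(u_i:i\in M_0)$ over $\kappa$. List an aligned quadruple for each of them, and group these quadruples into $N_0$ pairs.

Consider a pair $Q,Q'$, lying over lines $\ell,\ell'$. Since $8(q+1)<q^2+q+1$, some line $\ell''$ avoids $\pi(Q\cup Q')$. Add new markings $m$ and $m'$, over the points $\ell\cap\ell''$ and $\ell'\cap\ell''$. Choose a triple $T\subseteq M_0$ over three distinct points of $\ell''$, other than $\pi(m)$ and $\pi(m')$. Impose the three aligned constraints
$$Q\cup\{m\},\qquad Q'\cup\{m'\},\qquad T\cup\{m,m'\}.$$
Doing this for every pair gives $n=3N_0+4$ markings and $k=3N_0$ constraints. So we obtain a datum $\mathcal I$ with $r=3$. Let $\mathbf y$ be the tuple of $2k$ coordinates supplied by Lemma 4.1.

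*Step 6: Independence of the residues.* Let $E\subseteq\kappa(u)$ consist of the elements algebraic over the field generated over $\kappa$ by the $\nu_1$-residues of $\mathbf y$. By Lemma 4.1, $E$ contains our transcendence basis. So it contains the coordinates of $u_i$ for all $i\in M_0$.

Now take a new marking $m$ as above, and distinct $a,b,c\in Q$ with $\pi(a)\ne\pi(b)$. Lemma 4.1 gives $\delta_{abm}/\delta_{abc}\in E$, and hence $\lambda_\ell(u_m)\in E$. The third constraint gives $\lambda_{\ell''}(u_m)\in E$ in the same way. The two forms are independent, because $\ell$ and $\ell''$ are distinct lines meeting in our affine chart. So both coordinates of $u_m$ lie in $E$, and likewise for $m'$.

Thus $E=\kappa(u)$, which has transcendence degree $2k$. The $2k$ residues of $\mathbf y$ are therefore algebraically independent over $\kappa$.

*Step 7: Counting extensions.* By Step 6, the entries of $\mathbf y$ are algebraically independent over $K$, and $\nu_1$ restricts to the Gauss valuation on $K(\mathbf y)$. In particular
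$$d^{(0)}_{3,n}(\mathcal I)=[K(u):K(\mathbf y)]>0.$$
By Theorem B, the surplus condition holds and $d^{(p)}_{3,n}(\mathcal I)>0$.

The $\nu_0$-residues of $\mathbf y$ are the coordinates of $\operatorname{fgt}_{\mathcal I}$ over $\kappa$, so they too are algebraically independent. Hence $\nu_0$ also restricts to the Gauss valuation on $K(\mathbf y)$, and its residue degree is $d^{(p)}_{3,n}(\mathcal I)$.

In a finite field extension, the residue degrees of the distinct extensions of a valuation sum to at most the degree [ZS, Chapter VI, §11]. Since $\nu_0\ne\nu_1$, we conclude that
$$d^{(0)}_{3,n}(\mathcal I)\geqslant d^{(p)}_{3,n}(\mathcal I)+1.\qquad∎$$
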